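\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An intrinsic characterization of six points]{An intrinsic characterization of\\ six points in a $\CAT(0)$ space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toyoda (2020) characterized the five-point subsets of $\CAT(0)$ spaces by inequalities on four points. We settle the case of six points. A metric space with at most six points embeds isometrically into a $\CAT(0)$ space if and only if it satisfies the octahedron comparison, as conjectured by Lebedeva and Petrunin. This condition is equivalent to an explicit family of quadratic inequalities, indexed by six vectors in the plane. We also characterize six points in a $\CAT(\kappa)$ space for $\kappa>0$, and we show that the octahedron comparison is not sufficient for seven points.
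\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite[Section 1.19+]{Gr1}, \cite[\S15]{Gr2} asked for an intrinsic description of the metric spaces that embed isometrically into $\CAT(0)$ spaces. The basic obstruction involves four points. By \cite{Gr2} and \cite{St}, every $\CAT(0)$ space satisfies the \emph{$\boxtimes$-inequalities}
\[
\sum_{1\le i<j\le4}v_iv_j\,d(x_i,x_j)^2\le0\qquad(v_1,v_2\ge0,\ \ v_3,v_4\le0,\ \ \textstyle\sum v_i=0).
\]
Toyoda \cite{T1} proved that these inequalities suffice for the embeddability of a space with at most five points. Lebedeva and Petrunin \cite{LP1} gave a second proof. An example of Lebedeva (see the arXiv version of \cite[Section 7]{AKP}) shows that they do not suffice for six points, and Toyoda \cite{T2} found the first explicit six-point inequalities that do not follow from them. The following condition, a case of the graph comparison of \cite{LPZ}, was proposed for six points in \cite[Question 6.1]{LP1}.

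\begin{definition}
A metric space $(X,d)$ satisfies the \emph{$O_3$-comparison} if for any $x_1,\dots,x_6\in X$ there are points $y_1,\dots,y_6$ in a Euclidean space such that $\|y_i-y_j\|\ge d(x_i,x_j)$ for the pairs $12$, $34$, $56$, and $\|y_i-y_j\|\le d(x_i,x_j)$ for the other twelve pairs.
\end{definition}

We compare it with an explicit family of inequalities.

\begin{definition}
A family $g_1,\dots,g_6\in\R^2$ is \emph{paired} if for each $i$ there is at most one $j\ne i$ with $\langle g_i,g_j\rangle>0$. A metric space $(X,d)$ satisfies the \emph{octahedral inequalities} if
\begin{equation}\label{oct}
\sum_{1\le i<j\le6}\langle g_i,g_j\rangle\,d(x_i,x_j)^2\le0
\end{equation}
for any $x_1,\dots,x_6\in X$ and any paired family with $\sum g_i=0$.
\end{definition}

Families lying on a line give exactly the $\boxtimes$-inequalities. The unit vectors with arguments $0^\circ,30^\circ,120^\circ,150^\circ,240^\circ,270^\circ$ give, with $d_{ij}=d(x_i,x_j)$,
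\begin{equation}\label{prism}
\sqrt3\,(d_{12}^2+d_{34}^2+d_{56}^2-d_{14}^2-d_{36}^2-d_{52}^2)\le d_{13}^2+d_{35}^2+d_{51}^2+d_{24}^2+d_{46}^2+d_{62}^2 .
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{main}
For a metric space $X$ with at most six points, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ embeds isometrically into a $\CAT(0)$ space.
\item[(ii)] $X$ satisfies the $O_3$-comparison.
\item[(iii)] $X$ satisfies the octahedral inequalities.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is listed as a conjecture in the recent paper \cite[Section 10]{LP4}. The implication from (i) to (ii) was proved for products of trees in \cite{LP2}. According to \cite{LP4}, it has been proved in general by Kim \cite{K}, whose argument is computer-assisted. We include a short proof by hand that does not use that work. Our main contribution is the converse, which we prove under the formally weaker hypothesis (iii).

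\subsection{Positive curvature bounds and seven points}
The proof takes place in $\CAT(1)$ spaces, so it also gives the following.

\begin{theorem}\label{kappa}
Let $\kappa>0$, and let $(X,d)$ have at most six points and diameter less than $\pi/\sqrt\kappa$. Then $X$ embeds isometrically into a $\CAT(\kappa)$ space if and only if
\[
\sum_{i,j=1}^6\langle g_i,g_j\rangle\cos\bigl(\sqrt\kappa\,d(x_i,x_j)\bigr)\ge0
\]
for any $x_1,\dots,x_6\in X$ and any paired family $g_1,\dots,g_6$.
\end{theorem}

The number six in Theorem \ref{main} cannot be increased.

\begin{proposition}\label{seven}
There is a seven-point metric space that embeds isometrically into no $\CAT(0)$ space, although each of its six-point subsets does. In particular, it satisfies the $O_3$-comparison.
\end{proposition}

For finite spaces of arbitrary size, Lebedeva and Petrunin \cite{LP4} obtained a characterization by an algorithmically generated sequence of inequalities, and proved that embeddability is undecidable.

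\subsection{Quadratic metric inequalities and convexity}
As in \cite{ANN} and \cite{T1}, we use the fact that embeddable configurations form a convex cone. We work with Gram matrices in Euclidean cones over $\CAT(1)$ spaces, and it suffices to embed the exposed rays of the cone defined by our inequalities. Apart from rays of rank one, these satisfy so many inequalities with equality that the ranges of the coefficient matrices span $\R^6$. A dimension count then leaves only a few possibilities, each realized by a gluing construction.

Several ideas come from earlier work. Extremal metrics were used for lower curvature bounds in \cite{LP3}. Section \ref{five-sec} adapts the Lorentzian argument of \cite{LP1}, and rests on a theorem of Charney and Davis \cite{CD}. Gluing a triangle to a smaller model, and estimating distances along chains of triangles, appear in \cite{T1}. The words stress and strut come from rigidity theory \cite{C}.

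\subsection{Some questions}
We leave the following open.

\begin{question}
Which six-point metric spaces embed isometrically into a $\CAT(-1)$ space?
\end{question}

\begin{question}
Is there an explicit family of inequalities that characterizes seven points in a $\CAT(0)$ space?
\end{question}

\subsection{Organization of the paper}
Section \ref{prelim-sec} restates the problem in terms of matrices. Section \ref{nec-sec} proves that our conditions are necessary, and Section \ref{five-sec} treats five points. Section \ref{rank2-sec} deals with equality in an inequality of rank two. Section \ref{path-sec} contains two distance estimates, which are used in Section \ref{tight-sec} to study equality in inequalities of rank one. Theorems \ref{main} and \ref{kappa} are proved in Section \ref{six-sec}, and Proposition \ref{seven} in Section \ref{seven-sec}.

\section{Preliminaries}\label{prelim-sec}

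In this section, we fix notation and describe the extreme inequalities of our family.

We take $\CAT(0)$ and $\CAT(1)$ spaces to be complete, and use the following facts from \cite[Chapters II.1--II.4, II.11]{BH}. A space is $\CAT(1)$ if and only if its Euclidean cone is $\CAT(0)$. Both classes are closed under ultralimits, and $\CAT(1)$ spaces are closed under spherical joins. In a $\CAT(1)$ space, a local geodesic of length at most $\pi$ is a geodesic, and points at distance less than $\pi$ are joined by a unique geodesic. Gluing two $\CAT(1)$ spaces along isometric closed convex subsets gives a $\CAT(1)$ space (Reshetnyak's theorem). A compact locally $\CAT(1)$ length space without closed local geodesics shorter than $2\pi$ is $\CAT(1)$. We also use the variance inequality \cite{St}: the barycenter $o$ of a probability measure $\sum\lambda_i\delta_{x_i}$ on a $\CAT(0)$ space satisfies, for every $z$,
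\begin{equation}\label{var}
d(z,o)^2+\sum\lambda_id(o,x_i)^2\le\sum\lambda_id(z,x_i)^2 .
\end{equation}

For symmetric matrices we write $A\cdot G=\sum A_{ij}G_{ij}$, $G(u,v)=u^TGv$ and $G(u)=G(u,u)$. The standard basis vectors are $e_i$, and $ij$ denotes the pair $\{i,j\}$. We call $A$ \emph{balanced} if its row sums vanish.

For a given finite index set, let $\cC$ be the set of matrices
\[
G_{ij}=r_ir_j\cos\min\{d(y_i,y_j),\pi\},
\]
where $r_i\ge0$ and the $y_i$ lie in a $\CAT(1)$ space. Joins and ultralimits show that $\cC$ is a closed convex cone, and it contains all positive semidefinite matrices. The points $(r_i,y_i)$ of the Euclidean cone have squared distances $G_{ii}+G_{jj}-2G_{ij}$.

Suppose all $r_i=1$. A vector $\mu\ge0$ with $G(\mu)=1$, supported in a pair at distance less than $\pi$, determines a point $y_\mu$ of the corresponding segment, just as on the sphere. For two such vectors, the $\CAT(1)$ inequality applied twice gives
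\begin{equation}\label{edge}
\cos\min\{d(y_\mu,y_\nu),\pi\}\ge G(\mu,\nu).
\end{equation}

A nonzero vector is \emph{admissible} if it has at most two positive and at most two negative entries. A \emph{stress} is the Gram matrix of a paired family. Thus the stresses of rank one are the matrices $vv^T$ with $v$ admissible. Let $\cS$ be the convex cone generated by the stresses. It is closed, because the stresses of trace one form a compact set. Put
\[
\cD=\{G:\ A\cdot G\ge0\text{ for every stress }A\}.
\]
Both $\cC$ and $\cD$ are invariant under the \emph{rescalings} $G_{ij}\mapsto\lambda_i\lambda_jG_{ij}$ with $\lambda_i>0$. If $G\in\cD$ has unit diagonal, then $|G_{ij}|\le1$, and we write $\theta_{ij}=\arccos G_{ij}$. The main theorems will follow from the next one.

\begin{theorem}\label{gram}
For six indices, $\cC=\cD$.
\end{theorem}

Let $A$ be positive semidefinite, with columns $a_i$. If $A_{ii}>0$, we call $a_ia_i^T/A_{ii}$ the \emph{square of column $i$}. The following form of Gram--Schmidt orthogonalization will be used often. Suppose $m$ indices have positive diagonal entries and $A_{ij}=0$ for any two of them. Subtracting the squares of these columns leaves a positive semidefinite matrix, whose rank is smaller by $m$ and whose rows at these indices vanish.

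\begin{lemma}\label{extreme}
Every extreme ray of $\cS$ is spanned either by a stress of rank one or, after relabeling, by the Gram matrix of nonzero vectors $g_1,\dots,g_6$ in counterclockwise order with the following properties.
\begin{enumerate}
\item[(a)] The three \emph{arcs}, from $g_1$ to $g_2$, from $g_3$ to $g_4$ and from $g_5$ to $g_6$, have angles in $[0,\pi/2)$. The three \emph{gaps} between them have angles at least $\pi/2$.
\item[(b)] We have $g_6\perp g_1$ and $g_2\perp g_3$, and the first arc is positive. If also $g_4\perp g_5$, then all three arcs are positive.
\item[(c)] Any gap together with its two adjacent arcs has angle less than $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be an extreme stress of rank two. Group its nonzero vectors into \emph{clusters}, each an acute pair or a single vector. The clusters span arcs shorter than $\pi/2$, separated by gaps of at least $\pi/2$. Two nonzero vectors are orthogonal only if they bound a right gap.

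If all orthogonal pairs lay on one pair of perpendicular lines, we could decompose $A$ by slightly increasing and decreasing the inner product along one of these lines. This excludes four clusters. It also excludes one or two clusters, since then at most one gap is right. So there are three clusters, and some positive arc lies between two right gaps. Label so that this arc is $12$, with $g_6\perp g_1$ and $g_2\perp g_3$.

If the cluster of $g_6$ were a single vector, then columns $2$ and $3$ would be admissible, and $A$ would be the sum of their squares. By symmetry, all clusters are pairs. If $g_4\perp g_5$ and $g_5\parallel g_6$, then columns $1$ and $6$ decompose $A$ in the same way. By symmetry, (b) follows. By (a) and (b), any arc together with its two adjacent gaps exceeds $\pi$, which is (c).
\end{proof}

\section{The $O_3$-comparison in a $\CAT(0)$ space}\label{nec-sec}

In this section, we prove that $\CAT(0)$ spaces satisfy the $O_3$-comparison and that $\cC\subseteq\cD$.

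A balanced matrix $A$ is \emph{valid} if $\sum A_{ij}d(x_i,x_j)^2\le0$ for any points of any $\CAT(0)$ space. By the $\boxtimes$-inequalities, a balanced matrix $vv^T$ with $v$ admissible is valid. A pair $ij$ with $A_{ij}>0$ is a \emph{strut}. All matrices in this section are balanced and positive semidefinite. We start with three observations.

\begin{enumerate}
\item[(1)] If all struts contain one index $k$, then $A$ is valid. Indeed, with $t_i=d(x_k,x_i)$ we have $\sum A_{ij}d(x_i,x_j)^2\le\sum A_{ij}(t_i-t_j)^2\le0$.
\item[(2)] If a nonzero column $i$ has at most two nonzero off-diagonal entries, it is admissible, and subtracting its square removes the index $i$. A new strut can appear only if one of these entries is a strut $ij$ and the other, $A_{ik}$, is negative. In that case $ij$ is replaced by $jk$.
\item[(3)] An invalid matrix can be replaced by an invalid extreme element of the cone of matrices having weakly the same off-diagonal signs. An extreme element of rank $r$ has at least $\binom{r+1}2-1$ zeros above the diagonal, since otherwise it can be perturbed in both directions, keeping its range and its zeros.
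\end{enumerate}

\begin{lemma}\label{small}
Let $A$ have size $n\le5$, and let its struts form a forest. If $n=5$, assume that this forest is contained in the disjoint union of an edge and a path with two edges. Then $A$ is valid.
\end{lemma}

\begin{proof}
The operation in (2) preserves the hypothesis. By induction and (3), we may assume that $A$ is extreme and that each column has at least three nonzero off-diagonal entries. If $A=vv^T$, then $v$ is admissible, because there is no triangle of struts.

Otherwise $n=5$, the rank is two, and the zeros form two disjoint pairs. For each of these pairs, $A$ is the sum of the squares of the two columns. Such a column is admissible if its index lies on exactly one strut. So either $A$ is valid, or there are two indices each lying on no strut or on two struts. In the latter case all struts have a common index, and (1) applies.
\end{proof}

Write $1'=2$, $2'=1$, $3'=4$, and so on. A $6\times6$ matrix is \emph{octahedral} if $A_{ii'}\ge0$ for all $i$ and its other off-diagonal entries are nonpositive.

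\begin{proposition}\label{necessity}
Every balanced positive semidefinite octahedral matrix is valid. Consequently, every $\CAT(0)$ space satisfies the $O_3$-comparison.
\end{proposition}

\begin{proof}
The families $(d_{ij}^2)$ admitting a model as in the $O_3$-comparison, with fixed labels, form a closed convex cone. Its dual consists exactly of the inequalities given by the matrices in the statement. So it suffices to prove the first assertion. Suppose that it fails.

If there is a counterexample with some $A_{ii'}=0$, we are in \textsc{Case 1}. We then choose one with $A_{56}=0$, minimizing first the number of nonzero entries in the block $\{1,2\}\times\{3,4\}$, and then the total number of nonzero off-diagonal entries. By (1), $12$ and $34$ are struts. Otherwise we are in \textsc{Case 2}, and we minimize the total number. In both cases we take $A$ extreme, as in (3).

Let $Z$ be the graph of pairs $ij$ with $A_{ij}=0$. By (2) and Lemma \ref{small}, its degrees are at most two. Since matrices of rank one are valid here, (3) shows that either $A$ has rank two, or $A$ has rank three and $Z$ has at least five edges. Write $A_{ij}=\langle g_i,g_j\rangle$.

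Suppose $i\ne p$, and $A_{ij}\le0$ for all $j\ne i,p$. For $s>0$, replace $g_i$ by $(1+s)g_i$ and $g_p$ by $g_p-sg_i$. The new matrix is still invalid. Indeed, apply its inequality with $x_i$ replaced by the point dividing $[x_i,x_p]$ in the ratio $s:1$. The $\CAT(0)$ inequality for this point then gives the inequality of $A$.

Take $p=i'$, and increase $s$ until a nonzero entry vanishes. The choice of $A$ shows that the matrix must cease to be octahedral immediately. Therefore
\begin{equation}\label{private}
\text{if $ii'$ is a strut, then $A_{ij}<0=A_{i'j}$ for some $j\ne i,i'$.}
\end{equation}

We also note that \emph{$A$ is valid if it has rank three and $Z$ contains a path $z_1\cdots z_6$ that uses no pair $ii'$ and whose vertices $z_3,z_4$ lie on struts}. Columns $z_3$ and $z_4$ are then admissible. Subtracting their squares leaves $uu^T$, with $u$ supported in $\{z_1,z_2,z_5,z_6\}$. The products $u_{z_1}u_{z_2}$ and $u_{z_5}u_{z_6}$ are nonzero. The first is negative exactly when $z_4'=z_6$, and the second exactly when $z_3'=z_1$. These conditions are equivalent, since $z_1z_2$, $z_2z_3$, $z_4z_5$, $z_5z_6$ are not pairs $ii'$. So the four entries of $u$ have positive product and zero sum, and $u$ is admissible.

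\textsc{Case 1}: {\em $A_{56}=0$.}
Any four nonzero vectors in the plane with pairwise nonpositive products lie on two perpendicular lines. In rank two, this would make $g_5$ orthogonal to three other vectors. So the rank is three.

Apply the operation above with $i\in\{5,6\}$ and $p\le4$. The choice of $A$ gives an index $j\le4$, different from $p,p'$, with
\begin{equation}\label{private2}
A_{ij}<0=A_{pj}.
\end{equation}
If $56$ were the only edge of $Z$ at $5$ or $6$, the block would vanish, contradicting \eqref{private}. So we may assume $A_{45}=0$. By \eqref{private2}, we have $A_{13}=A_{23}=0$ and, after possibly exchanging $1$ and $2$, also $A_{14}=0$. Now \eqref{private} with $i=1$ gives $A_{26}=0$. The path $5,4,1,3,2,6$ shows that $A$ is valid.

\textsc{Case 2}: {\em All three pairs $ii'$ are struts.}
By \eqref{private}, $Z$ has no isolated vertex. Suppose the rank is three. Then $Z$ contains a Hamiltonian path or a triangle, or is the disjoint union of a $4$-cycle and an edge. The first possibility has been treated. In the second, $A$ is the sum of the squares of three admissible columns. In the third, two opposite vertices of the $4$-cycle form a strut, contradicting \eqref{private}.

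Suppose the rank is two. By \eqref{private}, the three arcs are positive and the three gaps are right. Label the vectors counterclockwise, so that $A_{23}=A_{45}=A_{61}=0$. Add an index $0$, and choose $y$ supported in $\{0,1,3,5\}$, with zero sum, such that $y_i>0$ and $y_iy_j=-A_{ij}$ for distinct $i,j\in\{1,3,5\}$. The matrix $\hat A=A+yy^T$ has rank three and is the sum of the squares of its columns $1,3,5$. These columns are admissible, so $\hat A$ is valid.

Given $x_1,\dots,x_6$, let $x_0$ be the barycenter of $x_1,x_3,x_5$ with weights proportional to $y_1,y_3,y_5$. Averaging \eqref{var} over $z=x_1,x_3,x_5$ with these weights gives $\sum y_iy_jd(x_i,x_j)^2\ge0$. Hence $A$ is valid.

Both cases contradict the choice of $A$.
\end{proof}

\begin{corollary}\label{CinD}
We have $\cC\subseteq\cD$.
\end{corollary}

\begin{proof}
Let $G\in\cC$, and let $A$ be an extreme stress. If $A=vv^T$ and all entries of $v$ have one sign, then clearly $A\cdot G\ge0$. Otherwise, by Lemma \ref{extreme}, there are $\lambda_i>0$ with $\sum\lambda_ig_i=0$. After rescaling and relabeling, $A$ is thus balanced and octahedral. In the Euclidean cone we then have $-2A\cdot G=\sum A_{ij}d(x_i,x_j)^2\le0$.
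\end{proof}

\section{Five points in a $\CAT(1)$ space}\label{five-sec}

In this section, we construct the complexes from which our models will be glued. Let $G$ be a symmetric matrix indexed by a finite set $S$, and put $G_\eps=(G+\eps I)/(1+\eps)$.

\begin{definition}
We call $G$ \emph{oriented} if it is positive semidefinite, or if it has exactly one negative eigenvalue and one of the two components of $\{u:G(u)<0\}$ consists of vectors with at least three positive entries. We denote this component by $\cF$, and put $\cF=\emptyset$ in the semidefinite case.
\end{definition}

We use the following theorem of Charney and Davis \cite[Theorem 4.1.1]{CD}. Let $P$ be an intersection of finitely many closed half-spaces of hyperbolic space, with nonempty interior and not necessarily compact. In the hyperboloid model, the outward unit normals to the supporting hyperplanes of $P$ form a piecewise spherical complex, called the polar dual of $P$. The theorem states that the polar dual is $\CAT(1)$.

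\begin{lemma}\label{polar}
Let $G$ be oriented, and let $\eps>0$ be small. There is a simplicial complex $K_\eps(S)$ with vertex set $S$ and with the following properties.
\begin{enumerate}
\item[(a)] $G_\eps$ is positive definite on each simplex. The resulting piecewise spherical complex is $\CAT(1)$, and its simplices are isometrically embedded.
\item[(b)] A set $F\subseteq S$ is a simplex if no vector of $\cF$ has all its positive entries in $F$. In particular, every pair is an edge.
\end{enumerate}
Consequently, $G\in\cC$.
\end{lemma}

\begin{proof}
If $G$ is semidefinite, take the full simplex. Otherwise $G_\eps$ is Lorentzian, the $e_i$ are spacelike, and one of the two closed time cones of $G_\eps$ lies in $\cF\cup\{0\}$. In the hyperboloid inside this cone, let
\[
P=\{p:\ G_\eps(p,e_i)\le0\text{ for all }i\}.
\]
Declare $F$ a simplex if at some point of $P$ equality holds exactly for $i\in F$. Since the $e_i$ form a basis, this defines a simplicial complex, and it is the polar dual of $P$.

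Let $F$ be as in (b). The closed time cone meets the cone $\{u:u_i\le0\text{ for }i\notin F\}$ only at $0$. Separating them gives a point $p$ of the hyperboloid with $G_\eps(p,e_i)=0$ on $F$ and $G_\eps(p,e_i)\le0$ off $F$. After a small perturbation the latter inequalities are strict. This proves (b). Taking $F=\emptyset$ shows that $P$ has interior points, so the complex is $\CAT(1)$.

A segment in a simplex is a local geodesic of the complex and is shorter than $\pi$. This proves (a). Hence $G_\eps\in\cC$, and we let $\eps\to0$.
\end{proof}

\begin{lemma}\label{five}
If $|S|\le5$ and $G(v)\ge0$ for all admissible $v$, then $G$ is oriented. In particular, $G\in\cC$.
\end{lemma}

\begin{proof}
A vector with $G(u)<0$ has at least three positive entries or at least three negative entries, but not both. These two open conditions are exchanged by $u\mapsto-u$. Hence $\{G<0\}$ is empty or disconnected, so $G$ has at most one negative eigenvalue. The same condition holds throughout each component.
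\end{proof}

\section{Stresses of rank two}\label{rank2-sec}

This section is devoted to the following proposition.

\begin{proposition}\label{rank2}
If $G\in\cD$ and $A\cdot G=0$ for an extreme stress $A$ of rank two, then $G\in\cC$.
\end{proposition}

Let $g_1,\dots,g_6$ be as in Lemma \ref{extreme}, and let $Z$ be the set of pairs with $A_{ij}=0$. It consists of $61$ and $23$, together with $45$ if the third gap is right, $51$ if $g_5\parallel g_6$, and $24$ if $g_3\parallel g_4$. The pair $45$ never occurs together with $51$ or $24$.

\begin{lemma}\label{model}
There is a positive semidefinite matrix $E$ with $EA=0$ such that $E_{ij}\ge G_{ij}$ for $ij\in Z$, and all other entries of $E$ and $G$ agree.
\end{lemma}

\begin{proof}
The family $(g_i)$ is a local minimum of $\sum G_{ij}\langle g_i,g_j\rangle$ under the constraints $\langle g_i,g_j\rangle\le0$ for $ij\in Z$. Their differentials are independent, because $Z$ is a forest. Lagrange multipliers give a matrix $E$ with all the required properties, except possibly semidefiniteness. The second-order condition says that $\sum E_{ij}\langle h_i,h_j\rangle\ge0$ for every variation $(h_i)$ tangent to all these constraints. Suppose that $E(u)<0$ for some $u$.

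\textsc{Case 1}: {\em $|Z|\le3$.}
The tangent variations in the six-dimensional space $(\ran A\oplus\R u)\otimes\R^2$ form a subspace of dimension at least three. The constraints $61$ and $23$ are independent on the four-dimensional space $\ran A\otimes\R^2$, since $g_1$ and $g_2$ are neither parallel nor orthogonal. So some tangent variation in the larger space lies outside the smaller one. It violates the second-order condition.

\textsc{Case 2}: {\em $Z=\{15,16,23,24\}$.}
Adding an element of $\ran A$, we may assume $u_1=u_2=0$. Then $G(u)=E(u)<0$, so $u$ is not admissible. By symmetry, we may assume that $u_5,u_6$ and at least one of $u_3,u_4$ are positive. Let $t>0$ be the first value for which one of the entries $35,36,45,46$ of $A'=A+tuu^T$ vanishes. By symmetry, $A'_{45}=0$. The matrix $A'$ has rank three, and its columns $1$ and $5$ are admissible.

If $A'_{34}>0$, then column $4$ is admissible too. Subtracting the squares of columns $4$ and $5$ leaves $zz^T$, where $z$ is supported in $\{1,2,3,6\}$ and
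\[
z_1z_2>0,\qquad z_1z_6\le0,\qquad z_2z_3\le0 .
\]
If $A'_{34}\le0$, subtract the squares of columns $1$ and $5$ instead. Then $z$ is supported in $\{2,3,4,6\}$ and
\[
z_2z_4>0,\qquad z_3z_4<0,\qquad z_4z_6\le0 .
\]
In both cases $z$ is admissible, so $A'\in\cS$. But $A'\cdot G=tG(u)<0$, a contradiction.
\end{proof}

We now realize $G$ by removing wedges from a convex spherical octahedron. With three wedges, the result is a spherical version of Sch\"onhardt's polyhedron \cite{S}.

\begin{proof}[Proof of Proposition \ref{rank2}]
Add to $G$ and $E$ a small positive semidefinite matrix with kernel $\ran A$, and rescale. Since $\cC$ is closed, we may thus assume that $E$ is positive definite on $V=\R^6/\ran A$ and has unit diagonal. Let $p_i\in V$ be the image of $e_i$, and let $P$ be the spherical convex hull of the $p_i$. It lies in an open hemisphere, because the $g_i$ have a linear dependence with positive coefficients.

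Let $kl\in Z$. Its \emph{axis} is the span of the two vectors $p_s,p_{s'}$ whose cluster contains neither $k$ nor $l$. By Lemma \ref{extreme}(c), the vectors $p_k,p_l,p_s,p_{s'}$ form a basis. Let $\alpha$ and $\beta$ be the coordinates along $p_k$ and $p_l$, and define the \emph{wedge} $U_{kl}=\{\alpha>0,\ \beta>0\}$.

Put $[ij]=\det(g_i,g_j)$. The relations $\sum_i[ij]p_i=0$ for $j=k'$ and $j=l'$, together with Lemma \ref{extreme}(c), show that $\alpha$ and $\beta$ are nonpositive at $p_{k'}$ and $p_{l'}$. Thus $\alpha$ is positive at no vertex but $p_k$, and $\beta$ at no vertex but $p_l$. In particular, $[p_k,p_l]$ is the only segment between two vertices that meets $U_{kl}$.

We need two facts about the axes. First, the axis of $kl$ meets $P$ exactly in $[p_s,p_{s'}]$. Indeed, each of $-g_s,-g_{s'}$ is a nonnegative combination of $g_k,g_l$, and these dependences give linear functionals, nonnegative on $P$, which restrict to the two coordinates of the axis. Second, two different axes meet only at $0$, because the arc of the third cluster is positive by Lemma \ref{extreme}(b).

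Fix $Z'\subseteq Z$, and give
\[
\Sigma=P\setminus\bigcup_{kl\in Z'}U_{kl}
\]
its length metric. We claim that the component of $\Sigma$ containing the vertices is $\CAT(1)$.

The complement of one wedge is a union of two half-spaces. Two wedges have the same axis only when a cluster consists of parallel vectors, as with $U_{15}$ and $U_{16}$. In that case $p_1,p_5,p_6$ positively span the plane obtained by dividing by the axis, and the complement of the two wedges is the preimage of the union of a ray and a convex sector. Hence $\Sigma$ is locally convex away from the axes, and is locally a union of two convex sets near an axis. By Reshetnyak's theorem, it is locally $\CAT(1)$.

Suppose that $\Sigma$ contains a closed local geodesic. It is a broken line that bends only on axes, and it must bend, since it lies in an open hemisphere. At a bend, a short chord cutting the corner meets a wedge $U_{kl}$ with that axis. So $\alpha>0$ along one outgoing segment and $\beta>0$ along the other. The two neighboring bends therefore lie on $[p_k,p_{k'}]$ and $[p_l,p_{l'}]$, respectively. Thus all three axes occur, $Z'=\{61,23,45\}$, and some bend $z=ap_3+bp_4$ has neighbors on $[p_1,p_2]$ and $[p_5,p_6]$.

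Apply the same observation at these neighbors. It shows that $z$ has positive $p_4$-coordinate in the basis $p_1,p_2,p_4,p_5$, and positive $p_3$-coordinate in the basis $p_2,p_3,p_5,p_6$. That is,
\[
b[36]>a[46],\qquad a[14]>b[13].
\]
These four determinants are positive, so $[14][36]>[13][46]$. This contradicts the identity $[13][46]-[14][36]=[61][34]>0$, and proves the claim.

Let $G^{Z'}\in\cC$ be the matrix with unit diagonal given by the six vertices of $\Sigma$. It agrees with $E$ outside $Z'$. For $kl\in Z'$, a shortest path from $p_k$ to $p_l$ in $P\setminus U_{kl}$ must bend on $[p_s,p_{s'}]$. The matrices $E$ and $G$ agree on $\{k,s,s'\}$ and on $\{l,s,s'\}$. So Lemma \ref{five} and \eqref{edge} show that this path has length at least $\theta_{kl}$.

Consequently $G^{Z'}-G$ is nonpositive on $Z'$, nonnegative on $Z\setminus Z'$, and zero elsewhere. As $Z'$ varies, we obtain a point in every closed orthant of $\R^Z$. The convex hull of these points contains $0$, so $G\in\cC$.
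\end{proof}

\section{Broken geodesics}\label{path-sec}

In this section, $G\in\cD$ has unit diagonal. We bound $\theta_{xy}$ by the lengths of certain broken lines from $x$ to $y$.

Let $s_1,s_2,s_3>0$ have sum $L<\pi$, and let $q_0,\dots,q_3$ be consecutive points of the unit circle separated by these arcs. Let $a$ be the linear dependence among $q_0,q_1,q_2$, and $b$ the one among $q_0,q_2,q_3$, normalized so that $a_0a_2+b_0b_2=0$. Then $\Omega=aa^T+bb^T$ is the Gram matrix of vectors $\gamma_0,\dots,\gamma_3\in\R^2$, and
\begin{equation}\label{omega}
\sum_j\Omega_{ij}q_j=0,\qquad\Omega_{01},\Omega_{12},\Omega_{23}<0<\Omega_{03},\qquad\Omega_{02}=\Omega_{13}=0 .
\end{equation}

\begin{lemma}\label{twobreak}
Let $x\ne y$, and let $\mu,\nu\ge0$ vanish at $x$ and $y$. Suppose that $G(\mu)=G(\nu)=1$ and
\[
G(e_x,\mu)\ge\cos s_1,\qquad G(\mu,\nu)\ge\cos s_2,\qquad G(\nu,e_y)\ge\cos s_3 .
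\]
Then $\theta_{xy}\le L$ in each of the following cases.
\begin{enumerate}
\item[(a)] Each of $\mu,\nu$ is supported in a pair with $\theta$-distance less than $\pi$.
\item[(b)] The supports of $\mu$ and $\nu$ are $\{a,b\}$ and $\{a,q,r\}$, where $a,b,q,r$ are distinct, and $\mu_a\Omega_{12}+\nu_a\Omega_{22}\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the supports in (a) intersect, at most five indices are involved, and we apply Lemma \ref{five} and \eqref{edge}. Otherwise, in both (a) and (b), put $g_x=\gamma_0$, $g_y=\gamma_3$, and $g_j=\mu_j\gamma_1+\nu_j\gamma_2$ for the other indices. This family is paired. By \eqref{omega}, its Gram matrix satisfies $0\le A\cdot G\le2\Omega_{03}(G_{xy}-\cos L)$.
\end{proof}

The proof of the next lemma combines Maxwell's correspondence between stresses and piecewise linear functions with Lawson's edge flips \cite{La}.

\begin{lemma}\label{strip}
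Let a disc be obtained by gluing nondegenerate spherical triangles in a row, consecutive ones along an edge. Suppose its vertices are labeled by indices, possibly with repetitions, so that the length of each edge is the $\theta$-distance of its labels. Suppose a local geodesic of length $L<\pi$ joins the vertices $x$ and $y$ at the two ends of the row, and crosses each inner edge at an interior point. Then $\theta_{xy}\le L$.
\end{lemma}

\begin{proof}
Develop the disc onto the unit sphere in $\R^3$. Let $p_i$ be the images of the vertices, and put $\delta_{ij}=G_{ij}-\langle p_i,p_j\rangle$, where $G$ is evaluated at the labels. Let $h=|\det(p_x,p_y,\cdot)|$. It is positive at every vertex other than $x$ and $y$.

For a triangulation $T$ of the disc with the same vertices, let $h_T$ agree with $h$ at the vertices and be linear on the cone over each triangle. Across an inner edge $ij$, the linear function changes by $\omega_{ij}\det(p_i,p_j,\cdot)$, where the sign is chosen so that $\omega_{ij}\ge0$ means convexity. Put
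\[
\Phi(T)=\sum\omega_{ij}\delta_{ij},
\]
summed over the inner edges. This vanishes for the initial triangulation.

Suppose $\omega_{ij}<0$, and let $ijk$ and $ijl$ be the adjacent triangles. Write $p_k+cp_l=\alpha p_i+\beta p_j$ with $c>0$. Then
\[
h(p_k)+ch(p_l)<\alpha h(p_i)+\beta h(p_j).
\]
Since $h$ is nonnegative and subadditive, this forces $\alpha,\beta>0$. So the quadrilateral is strictly convex, and we may replace $ij$ by $kl$. This lowers $h_T$.

The difference of the new and old functions is supported in the quadrilateral. Its jumps around each vertex sum to zero. So its coefficients on the six edges are $c'v_av_b$, where $v$ is the linear dependence among the four vertices, and the edge $ij$ shows that $c'>0$. The vector $v$ remains admissible, or becomes zero, when equal labels are identified. Since $\delta$ vanishes on the boundary edges of the disc, $\Phi$ increases by $c'G(v)/2\ge0$.

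After finitely many flips, $h_T$ is locally convex. Being nonnegative and zero at $x$ and $y$, it vanishes along the geodesic. So this geodesic is an edge of $T$, and $h_T=h$. Now $0\le\Phi(T)=2\delta_{xy}$, as required.
\end{proof}

\section{Tight vectors}\label{tight-sec}

Throughout this section, $G\in\cD\setminus\cC$ has unit diagonal. We determine which inequalities of rank one can be equalities for $G$.

An admissible vector $v$ is \emph{tight} if $G(v)=0$. It is then a local minimum of $G$ among vectors with the same support. So $G$ is positive semidefinite on that support, and $Gv$ vanishes there. Moreover,
\begin{equation}\label{onesided}
Gv\le0\quad\text{if $v$ is tight and has at most one negative entry,}
\end{equation}
because $v-\eps e_k$ is admissible. If $G_{ij}=1$ with $i\ne j$, then \eqref{onesided} makes rows $i$ and $j$ equal, and $G\in\cC$ by Lemma \ref{five}. Hence $\theta$ is a metric.

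Every tight vector is a sum of tight vectors with minimal supports, as one sees by decomposing it in the kernel of $G$ on its support. On a minimal support this kernel is one-dimensional. Up to a scalar, the \emph{minimal} tight vectors are therefore of three kinds.
\begin{enumerate}
\item[(A)] The vector $e_a+e_b$, where $\theta_{ab}=\pi$.
\item[(B)] A vector $\alpha e_a+\beta e_b-e_m$ with $\alpha,\beta>0$, where $\theta_{am}+\theta_{mb}=\theta_{ab}<\pi$. We call $m$ a \emph{middle} of $ab$.
\item[(C)] A vector positive at $a,b$ and negative at $c,d$. These four points are isometric to the vertices of a strictly convex spherical quadrilateral with \emph{diagonals} $ab$ and $cd$. We call them a \emph{quadrangle}, and write $ab\times cd$.
\end{enumerate}
In cases (A) and (B), we call $ab$ \emph{long}. A pair is \emph{critical} if it is long or is a diagonal of a quadrangle. For each critical pair there is a minimal tight vector that is positive exactly on that pair. The set where this vector is negative is a \emph{gate} of the pair.

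\begin{lemma}\label{quad}
Let $Q$ be a quadrangle.
\begin{enumerate}
\item[(a)] If $u\le0$ on $Q$ and $u\ge0$ off $Q$, then $G(u)\ge0$.
\item[(b)] For $y\notin Q$, the set $Q$ is a simplex of $K_\eps(Q\cup\{y\})$.
\item[(c)] The vectors of the quadrangles in any five-element set span a space of dimension at most three.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the vector of $Q$. In (a), the matrix $uu^T+tvv^T$ is a stress for large $t$.

Let $S=Q\cup\{y\}$. If $G|_S$ is semidefinite, then (b) is clear, and (c) holds because its kernel has dimension at most two. Otherwise let $u\in\cF$, and choose the sign of $v$ so that $G(u,v)\le0$. Then $u+tv\in\cF$ for all $t\ge0$. For large $t$, this vector has only two positive entries in $Q$. So $u_y>0$, and Lemma \ref{polar} gives (b).

Thus every index omitted by a quadrangle of $S$ is positive on all of $\cF$. We have just found a vector of $\cF$ with exactly three positive entries, so $S$ contains at most three quadrangles.
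\end{proof}

\begin{lemma}\label{complement}
The complement of a quadrangle is not critical.
\end{lemma}

\begin{proof}
Let $Q$ be a quadrangle with vector $v$ and complement $xy$. Realize $Q$ on the unit sphere in $\R^3$. For $\mu\ge0$ supported in $Q$ with $G(\mu)=1$, let $\bar\mu$ be the corresponding point of the quadrilateral. For two such vectors, put
\[
\ell(\mu,\nu)=\angle(e_x,\mu)+\angle(\mu,\nu)+\angle(\nu,e_y),\qquad\angle(u,w)=\arccos\max\{G(u,w),-1\}.
\]
This is defined by Lemma \ref{quad}(a). We claim that $\ell\ge\theta_{xy}$. Suppose not. Among the minimizers of $\ell$, choose one with the least $\angle(\mu,\nu)$.

\textsc{Case 1}: {\em $\bar\mu\ne\bar\nu$.}
Moving $\mu$ along $v$ fixes $\bar\mu$ and changes $G(e_x,\mu)$ affinely. So we may assume that $\mu$ has at most three nonzero entries. Suppose it has three. On that triangle, $G(e_x,\mu)=\langle\xi,\bar\mu\rangle$ for some $\xi\in\R^3$.

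If $\angle(e_x,\mu)=0$, this function has the interior maximum $1$, so $\xi=\bar\mu$. Otherwise, minimality of $\ell$ says that the gradient of $\arccos\langle\xi,\cdot\rangle$ at $\bar\mu$ has length one, which means $\|\xi\|=1$. In either case, moving $\bar\mu$ toward $\bar\nu$ does not increase $\ell$, contrary to our choice. So $\mu$ has at most two nonzero entries, and likewise for $\nu$. Lemma \ref{twobreak}(a), with slightly enlarged lengths, gives a contradiction.

\textsc{Case 2}: {\em $\bar\mu=\bar\nu$.}
Write $\nu=\mu+cv$. Choose positive $s_1\ge\angle(e_x,\mu)$ and $s_2\ge\angle(\nu,e_y)$ with $L=s_1+s_2<\theta_{xy}$. Put $\alpha=\sin s_2/\sin L$, $\beta=\sin s_1/\sin L$, and
\[
u=\alpha e_x+\beta e_y-\mu,\qquad w=tv-t^{-1}c\beta e_y .
\]
For $j\in Q$, the entries $xj$ and $yj$ of $uu^T+ww^T$ are $-\alpha\mu_j$ and $-\beta\nu_j$. So this matrix is a stress for large $t$. Letting $t\to\infty$ gives
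\[
0\le\alpha^2+\beta^2+1+2\alpha\beta G_{xy}-2\alpha G(e_x,\mu)-2\beta G(e_y,\nu)\le2\alpha\beta(G_{xy}-\cos L)<0 .
\]
This proves the claim.

Now glue $K_\eps(Q\cup\{x\})$ and $K_\eps(Q\cup\{y\})$ along the simplex $Q$. A geodesic from $x$ to $y$ shorter than $\pi$ runs straight to $Q$, then along a segment in $Q$, and then straight to $y$. Letting $\eps\to0$ along a subsequence and using the claim, we obtain $G'\in\cC$ that agrees with $G$ except that $G'_{xy}\le G_{xy}$. If $xy$ is critical, with tight vector $z$, then $G'(z)\ge0=G(z)$ forces $G'=G$. This contradicts $G\notin\cC$.
\end{proof}

\begin{lemma}\label{nolong}
No quadrangle contains a long pair.
\end{lemma}

\begin{proof}
Suppose $ab$ is long and $Q=\{a,b,c,d\}$ is a quadrangle, with vector $v$ satisfying $v_a>0$. By minimality, $\theta_{ab}<\pi$ and a middle $x$ of $ab$ lies outside $Q$. Let $w=\alpha e_a+\beta e_b-e_x$ be the corresponding vector, let $S=Q\cup\{x\}$, and let $y$ be the sixth index.

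Let $z=v-tw$, where $t>0$ is the first value for which the entry at $a$ or at $b$ vanishes. Then $z$ is admissible, so $G(v,w)\le0$. If $v_b>0$, then \eqref{onesided} gives $(Gw)_c=(Gw)_d=0$. If $v_b<0$, then $v+t'w$ is admissible for some $t'>0$, so $G(v,w)=0$. Hence $z$ is tight, and again $(Gw)_c=(Gw)_d=0$. Thus $v,w,z$ lie in the kernel of $G|_S$, and $G|_S$ is positive semidefinite of rank three.

Therefore $G$ has at most one negative eigenvalue, and the components of $\{G<0\}$ are distinguished by the sign of $u_y$. By Lemma \ref{polar}, $G$ is not oriented. So there is $u$ with $G(u)<0$, with $u_y>0$, and with at most one positive entry in $S$. Take one with minimal support. Lemma \ref{quad}(a) gives $u_x\le0$.

Suppose $u$ has at least four nonzero entries in $S$. They support a nonzero vector $k$ in the kernel of $G|_S$, and we choose its sign so that $G(u+tk)$ is nonincreasing in $t$. By minimality, no entry of $u+tk$ reaches zero for $t>0$. Hence $k$ is nonpositive, except possibly at one vertex of $Q$. This is impossible, since $Q$ is a strictly convex quadrilateral containing $x$.

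As $u$ is not admissible, it is therefore negative on a three-element set $T\subseteq S$ and zero on the rest of $S$. Lemma \ref{quad}(a) gives $x\in T$. Let $k=w$ if $T\ne\{x,c,d\}$, and $k=\pm z$ otherwise. Using \eqref{onesided} when the support has three elements, we can arrange that $k$ has two positive entries and $G(k,e_y)\le0$. Then $G(u+tk)<0$ for all $t\ge0$. These vectors are supported in a common five-element set. They have three negative entries at $t=0$ and three positive entries for large $t$. This contradicts Lemma \ref{five}.
\end{proof}

\begin{lemma}\label{page}
There are no distinct indices $x,k_1,k_2,k_3$ such that each pair $xk_i$ is critical and has a gate containing no $k_j$ with $j>i$.
\end{lemma}

\begin{proof}
Suppose there are, and let $a,b$ be the other two indices. Glue $K_\eps(\{x,a,b\})$ and $K_\eps(\{a,b,k_1,k_2,k_3\})$ along the edge $ab$. Let $\theta^\eps$ be the metric associated with $G_\eps\in\cD$. We claim that the distance from $x$ to each $k_i$ in this $\CAT(1)$ complex is at least $\theta^\eps_{xk_i}$.

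Write $\{k_1,k_2,k_3\}=\{k,q,r\}$, and consider a geodesic from $x$ to $k$ shorter than $\pi$. By the triangle inequality, it suffices to treat the case in which it passes through no other vertex. Cut it into open segments, each contained in an open simplex, with as few cuts as possible. Let $\tau_1,\dots,\tau_m$ be the smallest simplices containing the cut points, and put $\tau_0=\{x\}$ and $\tau_{m+1}=\{k\}$.

A geodesic running in an open simplex cannot leave it at an interior point. So each of $\tau_1,\dots,\tau_m$ is a proper face of both adjacent simplices $\tau_{i-1}\cup\tau_i$ and $\tau_i\cup\tau_{i+1}$. Since simplices are convex, nonconsecutive $\tau_i$ lie in no common simplex. It follows that $\tau_1=ab$, and that each of $\tau_2,\dots,\tau_m$ is an edge or a triangle in $\{a,b,q,r\}$ not containing $ab$.

\textsc{Case 1}: {\em $\tau_1,\dots,\tau_m$ are all edges.}
If two consecutive ones are disjoint, then $\{a,b,q,r\}$ is a simplex. So $m=2$, and Lemma \ref{twobreak}(a) applies. Otherwise the geodesic crosses a row of triangles, and Lemma \ref{strip} applies.

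\textsc{Case 2}: {\em Some $\tau_i$ is a triangle, say $\{a,q,r\}$.}
The adjacent simplices must be the tetrahedra $\{a,b,q,r\}$ and $\{a,q,r,k\}$, so $i=m=2$. Let $\mu,\nu$ represent the two cut points, and let $\Omega$ be given by the lengths of the three segments. Unfold the two tetrahedra in $\R^4$ on opposite sides of their common face, and denote images by bars. By \eqref{omega},
\[
\Omega_{12}\bar\mu+\Omega_{22}\bar\nu+\Omega_{23}\bar k=0 .
\]
In this relation, $\bar b$ and $\bar k$ have negative coefficients, and $\bar q$ and $\bar r$ have positive ones. If the coefficient of $\bar a$ were positive, the segment from $\bar b$ to $\bar k$ would cross the interior of the common face. It would then be a local geodesic of the complex, shorter than $\pi$ and different from the edge $bk$. This is impossible, so Lemma \ref{twobreak}(b) applies.

This proves the claim. Letting $\eps\to0$, we obtain $G'\in\cC$ that agrees with $G$ except that $G'_{xk_i}\le G_{xk_i}$ for $i=1,2,3$. Applying $G'(v)\ge0=G(v)$ successively to the three tight vectors gives equality for $i=1$, $i=2$ and $i=3$. So $G=G'\in\cC$, a contradiction.
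\end{proof}

\section{Six points in a $\CAT(0)$ space}\label{six-sec}

In this section, we count tight vectors and complete the proofs of the main theorems.

\begin{proposition}\label{span}
If $G\in\cD$ and its tight vectors span $\R^6$, then $G\in\cC$.
\end{proposition}

\begin{proof}
Suppose that $G\notin\cC$. A zero diagonal entry would force a zero row, which is excluded by Lemma \ref{five}. So we may rescale to unit diagonal and use Section \ref{tight-sec}.

The vectors of kinds (A) and (B) span a space of dimension at most the number of long pairs. Indeed, two middles $m,n$ of $ab$ lie on one segment in a $\CAT(1)$ model of these four points, say in the order $a,m,n,b$. Both associated vectors are then combinations of the vectors of the triples $a,m,n$ and $m,n,b$, which belong to shorter long pairs. The assertion follows by induction on the length.

By a \emph{fan} we mean two quadrangles $xp\times aq$ and $xq\times pb$ on five distinct indices.

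\textsc{Case 1}: {\em There is a fan.}
Let $S=\{x,a,p,q,b\}$, and let $r$ be the sixth index. By Lemma \ref{complement}, $ra$ and $rb$ are not critical. The pairs $px$ and $pb$ have gates $aq$ and $xq$, so $pr$ is not critical by Lemma \ref{page}. Symmetrically, $qr$ is not critical. By Lemma \ref{nolong}, only $ab$ and $rx$ can be long.

The long pairs and quadrangles in $S$ contribute at most three to the dimension. If $ab$ is not long, this is Lemma \ref{quad}(c). If it is long, then $S$ contains only two quadrangles.

Those containing $r$ contribute at most two. If $rx$ is long, no quadrangle contains $r$. Otherwise, each such quadrangle is $rx\times e$, where $e$ is critical and its complement in $\{a,p,q,b\}$ is not. Of the three partitions of this set into pairs, $aq\mid pb$ gives no such $e$, and each of the others gives at most one.

So the tight vectors span at most five dimensions, a contradiction.

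\textsc{Case 2}: {\em There is no fan.}
We first show that each index lies in at most two critical pairs. Suppose that $xp,xq,xr$ are critical, and choose their gates. Draw an arrow from one of $p,q,r$ to another if the second lies in the gate associated with the first. By Lemma \ref{page}, there is a directed cycle.

An arrow from a long pair leads to a shorter pair. An arrow from a diagonal cannot lead to a long pair, by Lemma \ref{nolong}. So all gates along the cycle come from quadrangles. A cycle of length two is then a fan. If there is no such cycle, then the three quadrangles are $xp\times qa_1$, $xq\times ra_2$ and $xr\times pa_3$, with the $a_i$ among the two remaining indices. Two of the $a_i$ agree, say $a_1=a_3=a$. Then $px\times qa$ and $pa\times xr$ form a fan.

Thus there are at most six critical pairs. Choose a maximal linearly independent set of quadrangle vectors. Let $\Gamma$ be the graph whose vertices are the diagonals of all quadrangles, with an edge for each chosen quadrangle. We show that $\Gamma$ is a forest. Adjacent vertices are disjoint pairs, while two neighbors of a vertex intersect, by Lemma \ref{complement}. So $\Gamma$ has no triangle. The vertices of a $5$-cycle would be the sides of a pentagon, and would give a fan.

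A $4$-cycle consists of the four quadrangles with one diagonal in $\{ab,ac\}$ and the other in $\{pq,pr\}$. They share the side $ap$. Place $a$ and $p$ on the unit sphere in $\R^3$, and place $b,c,q,r$ on one side of the great circle through them, at the correct distances from $a$ and $p$. This realizes all four quadrangles. Their vectors lie in the three-dimensional space of dependences among these six points, so they are not independent.

In a $6$-cycle, alternate vertices form two disjoint triangles. After relabeling, the quadrangles are $\{i,i+2\}\times\{i+1,i+3\}$, with indices modulo $6$. Develop them successively onto the sphere, obtaining $p_1,\dots,p_9\in\R^3$. In the dependence among $p_i,\dots,p_{i+3}$, the first and last coefficients have opposite signs. So all bases $(p_i,p_{i+1},p_{i+2})$ have the same orientation, and the isometry taking $p_1,p_2,p_3$ to $p_7,p_8,p_9$ is a rotation. Let $n\ne0$ be a fixed vector of this rotation. Then $(\langle n,p_i\rangle)_{i=1}^6$ is nonzero and orthogonal to all six quadrangle vectors. Again they are not independent.

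So $\Gamma$ is a forest. If there were any quadrangle, the dimension spanned by the tight vectors would be less than the number of critical pairs. Hence there are no quadrangles and there are exactly six long pairs, forming a hexagon or two triangles. The remaining nine pairs form a graph $\Pi$, which is the triangular prism or $K_{3,3}$.

Give the edges of $\Pi$ their $\theta$-lengths, and let $\rho$ be the path metric. Then $\rho\ge\theta$, and induction on the distance gives $\min\{\rho,\pi\}=\theta$. A shortest path of length less than $\pi$ has no chord in $\Pi$, since a chord would be a long pair.

We claim that every $4$-cycle of $\Pi$ has length at least $2\pi$. Otherwise take a shortest one, $C$. Each diagonal of $C$ has length less than $\pi$, and we show that one of the two arcs of $C$ realizes it. In $K_{3,3}$, a shortest path for the diagonal has two edges. If it were shorter than both arcs, it would give a shorter $4$-cycle. For the prism, let the triangles be $135$ and $246$, let the other edges be $14,36,52$, and let $C=1364$. The only other chordless path from $1$ to $6$ is $1526$. If it were shorter than both arcs, then $1524$ would be shorter than $C$, because $\theta_{24}\le\theta_{26}+\theta_{64}$. The other diagonals are symmetric.

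We can therefore write $C=ijkl$, where $j$ is a middle of $ik$ and $k$ is a middle of $jl$. In a $\CAT(1)$ model of these four points, the path $ijkl$ is a local geodesic, say of length $L$. If $L\le\pi$, then the edge $il$ is long, which is false. If $L>\pi$, the point with parameter $\pi$ gives $\pi\le\theta_{il}+L-\pi$. So $C$ has length at least $2\pi$, and the claim follows.

If $\Pi=K_{3,3}$, each $6$-cycle is at least as long as some $4$-cycle, by the triangle inequality. So $\Pi$ is $\CAT(1)$. If $\Pi$ is the prism, replace each triangle by the tripod with the same distances between its three vertices. This preserves $\rho$. The resulting graph has only three cycles, whose lengths are those of the three $4$-cycles of $\Pi$. So it is $\CAT(1)$. In both cases $G\in\cC$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gram}]
By Corollary \ref{CinD}, it remains to prove $\cD\subseteq\cC$. The matrices of trace one form a compact base of $\cD$. By Straszewicz's theorem \cite[Theorem 18.6]{R}, this base is the closed convex hull of its exposed points. Let $G$ be one of them. Since $\cS$ is the dual cone of $\cD$, there is $B\in\cS$ such that the zero set of $G'\mapsto B\cdot G'$ on $\cD$ is exactly the ray of $G$.

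If $Bf=0$ for some $f\ne0$, then $G$ is a multiple of $ff^T$, so $G\in\cC$. Otherwise $B$ is positive definite. Write it as a finite sum of extreme stresses $A$, each of which satisfies $A\cdot G=0$. If one of them has rank two, apply Proposition \ref{rank2}. If not, then $B=\sum vv^T$ with tight vectors $v$ that span $\R^6$, and Proposition \ref{span} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kappa}]
Multiply the metric by $\sqrt\kappa$, and apply Theorem \ref{gram} to the matrices $(\cos d(x_i,x_j))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{necessity} shows that (i) implies (ii).

Assume (ii). A balanced stress is a sum of extreme stresses. These are again balanced, and each is octahedral after relabeling. For such a stress, the left-hand side of \eqref{oct} is at most its value on a Euclidean model, which is $-\sum\langle g_i,g_j\rangle\langle y_i,y_j\rangle\le0$. So (iii) holds.

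Assume (iii), and list the points of $X$ as $x_1,\dots,x_6$, with repetitions if necessary. For $\eps,R>0$, define
\[
G_{ij}=R-\tfrac12d(x_i,x_j)^2\quad(i\ne j),\qquad G_{ii}=R+\eps .
\]
For a stress $A$ of trace one,
\[
A\cdot G=R\Bigl\|\sum g_i\Bigr\|^2-\sum_{i<j}\langle g_i,g_j\rangle d(x_i,x_j)^2+\eps .
\]
This is at least $\eps$ when $\sum g_i=0$. By compactness, it is positive for all such $A$ once $R$ is large. Then $G\in\cC$ by Theorem \ref{gram}. The corresponding points of a $\CAT(0)$ cone have squared distances $d(x_i,x_j)^2+2\eps$ for $i\ne j$. An ultralimit as $\eps\to0$ gives (i).
\end{proof}

\section{Seven points}\label{seven-sec}

In this section, we show that the conditions of Theorem \ref{main} are not sufficient for seven points.

\begin{proof}[Proof of Proposition \ref{seven}]
Let $g_1,\dots,g_6$ be the unit vectors giving \eqref{prism}. Choose $p_1,\dots,p_6\in\R^3$ whose affine dependences are exactly the vectors $(\langle\xi,g_i\rangle)_i$. No four of these points are coplanar. After an affine map, $p_1p_3p_5$ is an equilateral triangle with center $0$ and circumradius $1$.

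Let $z=\lambda_1p_1+\lambda_3p_3+\lambda_5p_5$ be an interior point of this triangle. We first make $\lambda_5/\lambda_1$ small, and then make $\lambda_3/\lambda_5$ sufficiently small. We also require that $z$ lie in no other plane through three of the $p_i$. Define distances on $\{p_1,\dots,p_6,z\}$ by keeping those among the $p_i$ and subtracting a small $\eps>0$ from each $\|z-p_i\|^2$.

Suppose this space lies in a $\CAT(0)$ space. The $p_i$ give equality in \eqref{prism}. By the end of the proof of Proposition \ref{necessity}, equality then holds in \eqref{var} at $p_1,p_3,p_5$ for their barycenter $o$. Hence $d(o,p_i)=1$ for $i=1,3,5$.

For $w\ne o$, the first variation formula gives $\sum_{i=1,3,5}\cos\angle_o(w,p_i)\le0$. The angles at $o$ between the three vertices are at most $2\pi/3$, and taking $w=p_1$ shows that $\angle_o(p_1,p_5)=2\pi/3$. Suppose $z\ne o$, and let $\phi_i=\angle_o(z,p_i)$. Since $\phi_1+\phi_5\ge2\pi/3$,
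\[
\sum\lambda_i\cos\phi_i\le(\lambda_1-\lambda_3)\cos\phi_1+(\lambda_5-\lambda_3)\cos\phi_5\le\|z\| .
\]
With $t=d(o,z)$, the law of cosines yields
\[
\sum\lambda_id(z,p_i)^2\ge1+t^2-2t\|z\|\ge1-\|z\|^2=\sum\lambda_i\|z-p_i\|^2 .
\]
This also holds if $z=o$, and it contradicts the definition of the distances.

It remains to embed the six-point subsets containing $z$. By Theorem \ref{main} and compactness, it suffices to show that for $\eps=0$ no nonzero balanced stress on such a subset gives equality in \eqref{oct}. Otherwise some extreme stress does, and its range consists of affine dependences. By the choice of $z$, no affine dependence is admissible. So the stress has rank two, and its range is the whole space of dependences.

By Lemma \ref{extreme}(c), every nonzero vector in this range has at least two positive entries. So the omitted point $p_i$ is one of $p_1,p_3,p_5$. The dependences of the remaining points are described by the vectors $g_i/\lambda_i$ and $g_j-(\lambda_j/\lambda_i)g_i$ for $j\ne i$, where $\lambda_j=0$ for even $j$. Their arguments, in degrees, are arbitrarily close to
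\begin{align*}
i=1&:\quad0,\ 30,\ 120,\ 150,\ 240-\delta,\ 270,\\
i=3&:\quad30,\ 120,\ 150,\ 270,\ 300,\ 300,\\
i=5&:\quad30,\ 60,\ 120,\ 150,\ 240,\ 270 .
\end{align*}
Here $\delta>0$ is small, and the errors in the first row are arbitrarily small compared with $\delta$.

For some inner product on the plane, these vectors must form three clusters of two consecutive vectors. Three vectors from different clusters cannot lie in an open half-plane. The triples $(0,30,150)$ for $i=1$, $(270,300,30)$ and $(150,270,300)$ for $i=3$, and $(30,120,150)$ for $i=5$ exclude all but two pairings. The gaps of the remaining pairings are
\[
(30,120),\ (150,240-\delta),\ (270,360)\qquad\text{and}\qquad(60,120),\ (150,240),\ (270,390).
\]

The symmetric tensor product of unit vectors with arguments $\phi$ and $\psi$ is
\[
\frac12\cos(\psi-\phi)\,I+\frac12\begin{pmatrix}\cos(\phi+\psi)&\sin(\phi+\psi)\\ \sin(\phi+\psi)&-\cos(\phi+\psi)\end{pmatrix}.
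\]
In the first list, the traceless parts cancel with positive weights close to $1,1,1$. In the second, they cancel with weights $2,\sqrt3,1$. In both lists the resulting multiple of $I$ is positive. So a positive combination of the three tensors is positive definite, and this persists under small errors. Hence no inner product is nonpositive across all three gaps. This contradiction completes the proof.
\end{proof}

\end{document}
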